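\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tor}{\widetilde{\tau}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmma}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\newtheorem{crlre}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
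\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Level zero integrable modules]{A short proof of the classification of level zero integrable modules for twisted full toroidal Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short and self-contained proof of the classification, due to Pal and Eswara Rao, of the level zero irreducible integrable modules with finite-dimensional weight spaces over a twisted full toroidal Lie algebra. Two applications of Nakayama's lemma on one weight space show that the central extension acts trivially and that the Laurent polynomials act on the module. The module is then read off from its fibre at a point. We also determine the isomorphism classes exactly; the original parameters determine them only up to a shift of grading.

\medskip
\noindent\textbf{MSC:} Primary: 17B67; Secondary: 17B65, 17B70.\\
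\textbf{KEY WORDS:} Lie torus, twisted toroidal, integrable, level zero, tensor module.
\end{abstract}

\maketitle

\section{Introduction}

The affine-Virasoro algebra combines a loop algebra, its central extension and the vector fields on a circle. Replacing the circle by an $n$-dimensional torus, and twisting by $n$ commuting automorphisms of the underlying simple Lie algebra $\g$, leads to the twisted full toroidal Lie algebra
\[
\tor=LT\oplus\cZ\oplus\cD .
\]
Here $LT$ is a multiloop Lie torus \cite{ABFP}, $\cZ$ is the kernel of its universal central extension, and $\cD$ consists of the derivations of a Laurent polynomial ring $R$.

The study of irreducible integrable modules with finite-dimensional weight spaces goes back to Chari \cite{C} for affine algebras. Eswara Rao \cite{E1} treated toroidal algebras, and Eswara Rao and Jiang \cite{EJ} treated untwisted full toroidal algebras. For $\tor$, the modules of non-zero level were classified by Batra and Eswara Rao \cite{BE}. Those of level zero were classified by Pal and Eswara Rao \cite{PE}: if $LT$ acts non-trivially, the module is a tensor module built from an irreducible $\gl_n$-module and a graded-irreducible $\g$-module.

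The proof in \cite{PE} draws on several earlier works. It obtains a highest weight vector from \cite{P1} and analyses the highest weight space by adapting arguments from \cite{EJ,E1,E2,BE}. It then rebuilds the module by induction and identifies the result through the classifications in \cite{L} and \cite{EK}. For untwisted algebras there is a second route, due to Pal \cite{P2}, which needs no integrability but relies on the covers and differentiators of Billig and Futorny \cite{BF}. We know of no other proof in the twisted case.

The purpose of this paper is to prove the theorem from textbook facts alone: the PBW theorem, Burnside's theorem and the finite-dimensional representation theory of semisimple Lie algebras. The papers mentioned above are cited only for attribution.

The argument runs as follows. In Section \ref{S3} we take the weight space $M$ of a longest weight. We show that it is finitely generated over the algebra $C$ of operators generated by $\cZ$ and the currents $h\otimes R$ of a single coroot $h$. By Nakayama's lemma, $C$ contains no non-zero invariant subspace spanned by central nilpotent elements. Applied to $\cZ$, this shows that $\cZ$ acts trivially (Section \ref{S4}). Applied to the nilradical, it shows that $C$ is a graded field, and a logarithmic derivative then identifies $C$ with $R$ (Section \ref{S5}). The action of $R$ extends to the whole module, so no induced modules or evaluation modules are needed. Sections \ref{S6} and \ref{S7} construct the tensor modules. Section \ref{S8} shows that there are no others by passing to the fibre at $t=(1,\dots,1)$. The isomorphism classes are found in Section \ref{S9}, and the main result is Theorem \ref{Main}.

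Several ideas are borrowed. The use of minimal weights and $\fsl_2$-strings in Lemma \ref{Finite} follows \cite{C,E1}. The relation used in Theorem \ref{Centre} is the leading term of an identity of Garland \cite{G}, and differentiating a nilpotency relation repeatedly is a classical device. Results like Proposition \ref{Assoc} appear, with other proofs, in \cite{EJ,GLZ}. Lemma \ref{Graded} is contained in \cite[Theorem 8]{EK1}, and we prove it with the loop construction of \cite{MZ,EK}. Section \ref{S8} follows the theory of jet modules \cite{E2,B}: the use of the Euler field comes from Billig \cite{B}, and \eqref{Bracket} is a several-variable form of an identity of Cai, L\"u and Wang \cite[Section 2]{CLW}. What is new, as far as we know, is the treatment of $C$ in Sections \ref{S3}--\ref{S5} and the shorter route that it permits.

One point in the statement needs care. The parameters in \cite[Theorem 9.1]{PE} determine a module only up to a shift of grading. This qualification appears in the introduction of \cite{PE} but not in the theorem, and it cannot be omitted (Remark \ref{Shift}). We prove the theorem with this qualification, together with a sharper version that classifies the modules up to isomorphism.

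\section{Notation and Preliminaries}\label{S2}

The ground field is $\CC$. For a Lie algebra $\fa$, we write $U_p(\fa)$ for the span in $U(\fa)$ of the products of at most $p$ elements of $\fa$.

\subsection{The Lie algebra}
Let $\g$ be a finite-dimensional simple Lie algebra and $(\cdot|\cdot)$ a non-zero multiple of its Killing form. Let $\sigma_1,\dots,\sigma_n$ be commuting automorphisms of $\g$ of finite orders $m_1,\dots,m_n$. Put $\Gamma=m_1\ZZ\oplus\dots\oplus m_n\ZZ$ and $G=\ZZ^n/\Gamma$, and denote the class of $s\in\CC^n$ modulo $\Gamma$ by $\bar s$. The joint eigenspaces of the $\sigma_i$ form a grading $\g=\bigoplus_{\bar k\in G}\g_{\bar k}$. Writing $xt^k$ for $x\otimes t_1^{k_1}\cdots t_n^{k_n}$, set
\[
LT=\bigoplus_{k\in\ZZ^n}\g_{\bar k}t^k,\qquad
R=\bigoplus_{r\in\Gamma}\CC t^r,\qquad
\cD=\bigoplus_{i=1}^nRd_i,\qquad d_i=t_i\frac{\partial}{\partial t_i}.
\]
In \cite{PE}, $LT$ is a Lie torus, which requires among other things that $\g_{\bar0}$ be simple. We assume only that \emph{$\g_{\bar0}$ is non-zero and semisimple}.

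Let $\cZ$ be spanned by the symbols $t^rK_i$ ($r\in\Gamma$, $1\leqslant i\leqslant n$), subject to the relations $\sum_ir_it^rK_i=0$. Fix $c_1,c_2\in\CC$. The twisted full toroidal Lie algebra is $\tor=LT\oplus\cZ\oplus\cD$, with $[LT\oplus\cZ,\cZ]=0$ and
\begin{align*}
[xt^k,yt^l]&=[x,y]t^{k+l}+(x|y)\textstyle\sum_pk_pt^{k+l}K_p,\\
[t^rd_i,xt^k]&=k_ixt^{k+r},\\
[t^rd_i,t^aK_j]&=a_it^{r+a}K_j+\delta_{ij}\textstyle\sum_pr_pt^{r+a}K_p,\\
[t^rd_i,t^ad_j]&=a_it^{r+a}d_j-r_jt^{r+a}d_i+(c_1a_ir_j+c_2r_ia_j)\textstyle\sum_pr_pt^{r+a}K_p .
\end{align*}
Thus $\cZ$ is an ideal and $\tor/\cZ=LT\rtimes\cD$.

Fix a Cartan subalgebra $\h_{\bar0}$ of $\g_{\bar0}$. For a root $\alpha$ of $\g_{\bar0}$, let $(e_\alpha,h_\alpha,f_\alpha)$ be a corresponding $\fsl_2$-triple. Since $(h_\alpha|h_\alpha)\neq0$,
\begin{equation}\label{Span}
\text{the elements }\ [h_\alpha t^a,h_\alpha t^b]=(h_\alpha|h_\alpha)\textstyle\sum_pa_pt^{a+b}K_p\quad(a,b\in\Gamma)\ \text{ span }\cZ .
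\end{equation}

\subsection{The modules}
A \emph{weight} will mean a joint eigenvalue of $\h_{\bar0}$, and a \emph{degree} a joint eigenvalue $s\in\CC^n$ of $d_1,\dots,d_n$. Weights are written as superscripts and degrees as subscripts. For instance, $\tor^{\,0}$ is the centralizer of $\h_{\bar0}$ in $\tor$.

\begin{dfn}
Let $\cI$ be the class of irreducible $\tor$-modules $V$ such that
\begin{enumerate}
\item $V=\bigoplus_{\mu,s}V^\mu_s$ with every $V^\mu_s$ finite-dimensional;
\item $V$ is \emph{integrable}: $xt^k$ acts locally nilpotently whenever $x\in\g_{\bar k}$ has non-zero weight;
\item $V$ has \emph{level zero}: $K_1,\dots,K_n$ act as zero;
\item $LT$ does not act as zero.
\end{enumerate}
\end{dfn}

Let $V\in\cI$. By irreducibility, its degrees lie in one coset of $\ZZ^n$. By integrability and the PBW theorem, $V$ is locally finite over $\g_{\bar0}$, so it is a direct sum of finite-dimensional irreducible $\g_{\bar0}$-modules. In particular, all weights are integral. We measure them with the Euclidean inner product $\langle\cdot,\cdot\rangle$ given by the Killing form of $\g_{\bar0}$.

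As the level is zero, $(e_\alpha t^{-r},h_\alpha,f_\alpha t^r)$ acts as a locally finite $\fsl_2$-triple for each $r\in\Gamma$. Hence, if $p=\mu(h_\alpha)>0$ and $r\in\Gamma$, then
\begin{equation}\label{sl2}
(f_\alpha t^r)^p:V^\mu\to V^{\mu-p\alpha}\quad\text{and}\quad(e_\alpha t^r)^p:V^{\mu-p\alpha}\to V^\mu\quad\text{are bijective.}
\end{equation}

\section{Weights of Integrable Modules}\label{S3}

Throughout Sections \ref{S3}--\ref{S5}, we fix $V\in\cI$.

\begin{lmma}\label{Finite}
Each $V_s$ is finite-dimensional. The set of weights of $V$ is finite and contains a non-zero element.
\end{lmma}

\begin{proof}
A shortest weight $\mu$ of a finite-dimensional irreducible $\g_{\bar0}$-module satisfies $|\mu(h_\alpha)|\leqslant1$ for all roots $\alpha$, since $\mu(h_\alpha)\geqslant2$ would make $\mu-\alpha$ a shorter weight. There are finitely many such integral $\mu$, and each $V_s^\mu$ is finite-dimensional. So the $\g_{\bar0}$-module $V_s$ has finitely many irreducible summands.

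Suppose that $V_s^\mu\ne0$ with $\mu\neq0$, and choose $\alpha$ with $\mu(h_\alpha)>0$. By \eqref{sl2}, $f_\alpha t^r$ is injective on $V^\mu$. Thus $\mu-\alpha$ is a weight of $V_{s+r}$ for every $r\in\Gamma$. We may choose $r$ so that $s+r$ lies in a fixed finite set of representatives of the degrees modulo $\Gamma$. This leaves finitely many possibilities for $\mu$.

Finally, suppose that $0$ is the only weight. The annihilator $J\subseteq\tor$ of $V$ is then an ideal containing $e_\alpha R$ and $f_\alpha R$. So it contains $h_\alpha R$, and hence $\cZ$ by \eqref{Span}. The homogeneous elements $x\in\g_{\bar k}$ with $xt^kR\subseteq J$ therefore span a non-zero ideal of $\g$. This gives $LT\subseteq J$, a contradiction.
\end{proof}

Fix a weight $\nu\neq0$ of $V$ of maximal length, and put $M=V^\nu$.

\begin{lmma}\label{PBW}
Let $\fa\subseteq\tor$ be a subalgebra stable under $\ad\h_{\bar0}$. Every element of weight zero in $U_p(\fa)$ acts on $M$ as an element of $U_p(\fa^0)$. In particular, $M$ is an irreducible $\tor^{\,0}$-module.
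\end{lmma}

\begin{proof}
If $\gamma\neq0$ and $\langle\nu,\gamma\rangle\geqslant0$, then $\nu+\gamma$ is longer than $\nu$, so $\fa^\gamma M=0$. Order a basis of weight vectors of $\fa$ so that the vectors with such weights come last. A PBW monomial of weight zero either ends in one of them, or has all its factors in $\fa^0$. For the last assertion, let $0\neq v\in M$. Then $V=U(\tor)v$, so $M=U(\tor)^0v=U(\tor^{\,0})v$.
\end{proof}

Fix a root $\alpha$ of $\g_{\bar0}$ with $N=\nu(h_\alpha)>0$, and write $e,h,f$ for $e_\alpha,h_\alpha,f_\alpha$. Set
\[
\fn=hR\oplus\cZ,\qquad\fs=eR\oplus\fn\oplus fR .
\]
Then $\fs$ is a subalgebra with $\fs^0=\fn$, and $\fn$ is an ideal of $\tor^{\,0}$. Let $C=\bigoplus_{r\in\Gamma}C_r$ be the image of $U(\fn)$ in $\End M$, graded by degree. The Lie algebra $\tor^{\,0}$ acts on $C$ by derivations, through commutators in $\End M$.

\begin{lmma}\label{Generate}
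For each $r\in\Gamma$ there is a bijective operator $T_r\in C_{Nr}$. Consequently $M=CM'$, where $M'$ is a sum of finitely many of the spaces $M_s$.
\end{lmma}

\begin{proof}
Let $T_r$ be the restriction of $(et^r)^Nf^N$ to $M$. It is bijective by \eqref{sl2}, and it lies in $C$ by Lemma \ref{PBW} applied to $\fs$. Thus $M_{s+Nr}=T_rM_s$, and it suffices to let $s$ run over representatives of the degrees modulo $N\Gamma$.
\end{proof}

\section{Action of the Central Extension}\label{S4}

We begin with the form of Nakayama's lemma that will be used twice.

\begin{lmma}\label{Nakayama}
Let $Q\subseteq C$ be a subspace spanned by nilpotent elements of the centre of $C$. If $[\tor^{\,0},Q]\subseteq Q$, then $Q=0$.
\end{lmma}

\begin{proof}
The subspace $QM$ is a $\tor^{\,0}$-submodule of $M$, so $Q\neq0$ implies $QM=M$. As $M'$ is finite-dimensional, we then have $M'\subseteq\xi_1M+\dots+\xi_lM$ for finitely many central nilpotent elements $\xi_j$. The ideal $I=\sum_jC\xi_j$ is nilpotent and satisfies $M=CM'\subseteq IM$. This is impossible, since $M\neq0$.
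\end{proof}

\begin{thm}\label{Centre}
The ideal $\cZ$ acts as zero on $V$.
\end{thm}

\begin{proof}
Let $a,b\in\Gamma$ and $z=[ht^a,ht^b]$. We first show that $z^{N+1}M=0$.

Neither $\nu+\alpha$ nor its reflection $\nu-(N+1)\alpha$ is a weight of $V$. So $eR$ and $(ft^b)^{N+1}$ annihilate $M$, and hence so does
\[
u=(\ad e)^{N+1}\big((ft^b)^{N+1}\big).
\]
Now $\ad e$ sends $ft^b\mapsto ht^b\mapsto-2et^b\mapsto0$. By the Leibniz rule, $u$ is the sum of $(N+1)!\,(ht^b)^{N+1}$ and a combination of weight zero products of $N+1$ elements of $\fs$, each having $et^b$ as a factor. Moving this factor to the right end, where it annihilates $M$, changes such a product by a weight zero element of $U_N(\fs)$. Lemma \ref{PBW} now gives $u'\in U_N(\fn)$ such that
\[
\big((ht^b)^{N+1}-u'\big)M=0 .
\]
The derivation $\delta=\ad(ht^a)$ preserves the annihilator of $M$ in $U(\fn)$, and $\delta^2\fn=0$. Hence $\delta^{N+1}u'=0$ and $\delta^{N+1}\big((ht^b)^{N+1}\big)=(N+1)!\,z^{N+1}$. This proves that $z^{N+1}M=0$.

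By \eqref{Span}, the image of $\cZ$ in $C$ satisfies the hypotheses of Lemma \ref{Nakayama}. Thus $\cZ M=0$. The vectors of $V$ annihilated by the ideal $\cZ$ form a non-zero submodule, which must be $V$.
\end{proof}

From now on we regard $V$ as a module over $LT\rtimes\cD$. The algebra $C$ is therefore commutative, and it commutes with the action of $LT^0$ on $M$.

\section{Action of the Laurent Polynomials}\label{S5}

\begin{lmma}\label{Field}
We have $C_0=\CC$, and every non-zero homogeneous element of $C$ is invertible in $C$.
\end{lmma}

\begin{proof}
If $\xi^l=0$ and $\delta$ is a derivation of $C$, then $0=\delta^l(\xi^l)\equiv l!\,(\delta\xi)^l$ modulo $C\xi$, so $\delta\xi$ is nilpotent. Thus Lemma \ref{Nakayama} applies to the nilradical, and $C$ is reduced.

Since $M=CM'$, the algebra $C_0$ acts faithfully on $M'$. It is therefore finite-dimensional and reduced, hence spanned by idempotents. Derivations of a commutative algebra kill idempotents, so the image of an idempotent of $C_0$ is a $\tor^{\,0}$-submodule of $M$. The only idempotents are thus $0$ and $1$, and $C_0=\CC$. If $0\neq\xi\in C_r$, then $\xi^NT_{-r}$ is a non-zero element of $C_0$, so $\xi$ is invertible.
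\end{proof}

For $r\in\Gamma$, let $H_r\in C_r$ be the action of $N^{-1}ht^r$ on $M$. Then
\begin{equation}\label{Derive}
H_0=1,\qquad[t^ad_i,H_r]=r_iH_{r+a}\quad(a,r\in\Gamma).
\end{equation}

\begin{ppsn}\label{Assoc}
We have $H_aH_b=H_{a+b}$ for all $a,b\in\Gamma$.
\end{ppsn}

\begin{proof}
Taking $a=-r$ in \eqref{Derive} shows that $H_r\neq0$. So $H_r$ is invertible and $C_r=\CC H_r$, by Lemma \ref{Field}.

Fix $a\in\Gamma$ and let $\delta=[t^ad_1,\,\cdot\,]$. For non-zero homogeneous $\xi\in C$, the logarithmic derivative $\xi^{-1}\delta\xi$ depends only on the degree of $\xi$, and it turns products into sums. Hence the map
\[
r\longmapsto H_r^{-1}\delta H_r=r_1H_r^{-1}H_{r+a}
\]
is additive on $\Gamma$. It vanishes when $r_1=0$, so it has the form $r\mapsto r_1q_a$ for some $q_a\in C$. In other words,
\[
H_{r+a}=q_aH_r\qquad\text{whenever }r_1\neq0 .
\]
Given $a$ and $b$, choose $r\in\Gamma$ with $r_1\neq0$ and $r_1+b_1\neq0$. Then $q_{a+b}H_r=H_{r+b+a}=q_aq_bH_r$, so $q_{a+b}=q_aq_b$. Finally,
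\[
H_a=q_{a-r}H_r=q_aq_{-r}H_r=q_aH_0=q_a .\qedhere
\]
\end{proof}

\begin{ppsn}\label{Extend}
There is a unital algebra homomorphism $\theta:R\to\End V$ such that
\[
[LT,\theta(g)]=0\quad\text{and}\quad[\eta,\theta(g)]=\theta(\eta(g))\qquad(g\in R,\ \eta\in\cD).
\]
\end{ppsn}

\begin{proof}
Let $U=U(LT)$, and let $\pi:V\to M$ be the projection along the other weight spaces. It commutes with $\cD$. The subspaces $UM$ and $\{v\in V:\pi(Uv)=0\}$ are stable under $LT$ and $\cD$. By irreducibility, the first is $V$ and the second is $0$.

For $u\in U$, the operator $\pi u|_M$ is the action of the weight zero component of $u$. By Lemma \ref{PBW} it comes from $U(LT^0)$, so it commutes with $H_r$. Define
\[
\theta(t^r)\sum_ju_jv_j=\sum_ju_jH_rv_j\qquad(u_j\in U,\ v_j\in M).
\]
This is well defined. Indeed, if $\sum_ju_jv_j=0$, then for every $u\in U$ we have
\[
\pi\Big(u\sum_ju_jH_rv_j\Big)=H_r\,\pi\Big(u\sum_ju_jv_j\Big)=0,
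\]
so $\sum_ju_jH_rv_j=0$. By construction $\theta(t^r)$ commutes with $LT$, and $\theta$ is a homomorphism by Proposition \ref{Assoc}. The operator $[t^ad_i,\theta(t^r)]-r_i\theta(t^{r+a})$ commutes with $LT$ by the Jacobi identity, and it vanishes on $M$ by \eqref{Derive}. Hence it vanishes on $UM=V$.
\end{proof}

\section{Graded-Irreducible Modules}\label{S6}

A \emph{graded} $\g$-module will mean a finite-dimensional module $W=\bigoplus_{\bar s\in\CC^n/\Gamma}W_{\bar s}$ with $\g_{\bar k}W_{\bar s}\subseteq W_{\bar k+\bar s}$. Isomorphisms of graded modules preserve degrees. We call $W$ \emph{$G$-graded} if its degrees lie in $G$, and \emph{graded-irreducible} if it is non-zero and has no non-zero proper graded submodule. For $\beta\in\CC^n$, the shift $W[\beta]$ is defined by $W[\beta]_{\bar s+\bar\beta}=W_{\bar s}$.

Let $P_\g^+$ be the set of dominant integral weights of $\g$, and let $L(\lambda)$ be the irreducible module with highest weight $\lambda$. A character $\chi\in\widehat G$ defines an automorphism of $\g$, acting on $\g_{\bar k}$ by $\chi(\bar k)$. Twisting modules by these automorphisms gives an action of $\widehat G$ on $P^+_\g$. We denote the orbit of $\lambda$ by $[\lambda]$.

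\begin{lmma}\label{Graded}
For each $\lambda\in P_\g^+$ there is a $G$-graded-irreducible module $W_\lambda$ whose irreducible constituents are the $L(\lambda')$ with $\lambda'\in[\lambda]$. Every $G$-graded-irreducible module having $L(\lambda)$ as a constituent is isomorphic to $W_\lambda[k]$ for some $k\in\ZZ^n$.
\end{lmma}

\begin{proof}
Let $\CC G$ be the group algebra, with basis $\{\epsilon^{\bar k}\}$. Grade $Y=L(\lambda)\otimes\CC G$ by the second factor, and let $x\in\g_{\bar k}$ act as $x\otimes\epsilon^{\bar k}$. Diagonalizing the action of $G$ on $\CC G$ shows that $Y$ is the direct sum of the twists of $L(\lambda)$ by the elements of $\widehat G$.

Choose a graded-irreducible submodule $W_\lambda\subseteq Y$. The sum of the submodules $\epsilon^{\bar k}W_\lambda\cong W_\lambda[k]$ is graded and stable under $\CC G$. So it equals $L'\otimes\CC G$ for a non-zero submodule $L'$ of $L(\lambda)$, that is, it equals $Y$. This determines the constituents of $W_\lambda$. It also shows that every graded-irreducible submodule of $Y$ is isomorphic to some $W_\lambda[k]$.

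If $W$ is $G$-graded-irreducible and $\varphi:W\to L(\lambda)$ is a non-zero homomorphism, then $w\mapsto\varphi(w)\otimes\epsilon^{\bar k}$ ($w\in W_{\bar k}$) embeds $W$ in $Y$. The second assertion follows.
\end{proof}

We fix one module $W_\lambda$ for each orbit $[\lambda]$, and put
\[
\Gamma_\lambda=\{k\in\ZZ^n:W_\lambda[k]\cong W_\lambda\},\qquad\text{so that}\quad\Gamma\subseteq\Gamma_\lambda\subseteq\ZZ^n .
\]
The degrees of a graded-irreducible module lie in one coset of $G$, so Lemma \ref{Graded} gives the following.

\begin{crlre}\label{List}
The graded-irreducible $\g$-modules with non-trivial action are the $W_\lambda[\beta]$ with $0\neq\lambda\in P_\g^+$ and $\beta\in\CC^n$. We have $W_\lambda[\beta]\cong W_{\lambda'}[\beta']$ if and only if $[\lambda]=[\lambda']$ and $\beta-\beta'\in\Gamma_\lambda$.
\end{crlre}

\section{The Tensor Modules}\label{S7}

Let $X$ be a finite-dimensional irreducible $\gl_n$-module, and let $W$ be a graded-irreducible $\g$-module with non-trivial action. On the space
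\[
\cT(X,W)=\bigoplus_{s\in\CC^n}X\otimes W_{\bar s}\otimes t^s,
\]
let $\cZ$ act as zero, and set
\begin{equation}\label{Tensor}
\begin{aligned}
(xt^k)(v\otimes w\otimes t^s)&=v\otimes xw\otimes t^{s+k},\\
(t^rd_i)(v\otimes w\otimes t^s)&=\big(s_i+\textstyle\sum_jr_jE_{ji}\big)v\otimes w\otimes t^{s+r},
\end{aligned}
\end{equation}
where the $E_{ji}$ are the matrix units. The relations of $LT\rtimes\cD$ follow directly from
\begin{equation}\label{Matrix}
\textstyle\big[\sum_jr_jE_{ji},\ \sum_ja_jE_{jp}\big]=a_i\sum_jr_jE_{jp}-r_p\sum_ja_jE_{ji}.
\end{equation}
These are the modules constructed in \cite[Section 6]{PE}.

Choose dual bases $x_j\in\g_{\bar k_j}$ and $x^j\in\g_{-\bar k_j}$ of $\g$, with $k_j\in\ZZ^n$. The Casimir element $\sum_jx_jx^j$ is central and has degree $\bar0$, so it acts on $W$ by a scalar $c_W$. This scalar is non-zero, since $W$ is non-trivial. Therefore, for $r\in\Gamma$,
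\begin{equation}\label{Casimir}
\Omega_r=\sum_j(x_jt^{k_j+r})(x^jt^{-k_j})\quad\text{acts by}\quad v\otimes w\otimes t^s\mapsto c_W\,v\otimes w\otimes t^{s+r}.
\end{equation}

\begin{ppsn}\label{Irreducible}
The module $\cT(X,W)$ belongs to $\cI$.
\end{ppsn}

\begin{proof}
Only irreducibility needs an argument. A submodule is graded by degree and is stable under the $\Omega_r$. So it equals $\bigoplus_sF_{\bar s}\otimes t^s$ for a graded subspace $F\subseteq X\otimes W$. By \eqref{Tensor}, $F$ is stable under $\gl_n\oplus\g$. Burnside's theorem then gives $F=X\otimes W'$ for a graded submodule $W'$ of $W$, and $W'$ is $0$ or $W$.
\end{proof}

\section{Classification of the Modules}\label{S8}

Let $\fm\subset R$ be the ideal of functions vanishing at $(1,\dots,1)$. It is spanned by the elements $t^r-1$. Consider the subalgebra
\[
\fp=LT\rtimes\fm\cD\subset LT\rtimes\cD .
\]
It is an $R$-module, and it is $G$-graded with $\fm\cD$ in degree $\bar0$. Define
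\[
\ev:\fp\to\gl_n\oplus\g,\qquad xt^k\mapsto x,\qquad(t^r-1)d_i\mapsto\textstyle\sum_jr_jE_{ji}.
\]
This map is surjective with kernel $\fm\fp$. It is a Lie algebra homomorphism, by \eqref{Matrix} and the inclusion $[\fm\cD,LT]\subseteq\fm LT$.

\begin{lmma}\label{Jet}
The ideal $\fm\fp$ annihilates every finite-dimensional $\fp$-module $F$ that is graded by $\CC^n/\Gamma$ and graded-irreducible.
\end{lmma}

\begin{proof}
Put $y_i=t_i^{m_i}-1$ and $\partial_i=m_i^{-1}t_i^{-m_i}d_i$. The $y_i$ generate $\fm$, and $\partial_i(y_j)=\delta_{ij}$. Let $\varepsilon=\sum_iy_i\partial_i\in\fp$, and let $J\subseteq\fp$ be the annihilator of $F$.

We have $[\varepsilon,y_i^l\partial_i]=(l-1)y_i^l\partial_i$, and $\ad\varepsilon$ has finitely many eigenvalues on $\End F$. Hence $y_i^l\partial_i\in J$ for all $i$ and all large $l$. Fix such an $l$. For $\eta\in\fp$, the ideal $J$ contains
\begin{equation}\label{Bracket}
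[y_i^l\partial_i,\,y_i\eta]-[y_i^{l+1}\partial_i,\,\eta]=y_i^l\eta+\eta(y_i)\,y_i^l\partial_i,
\end{equation}
where $LT$ acts on $R$ as zero. Taking $\eta=g\partial_i$ with $g\in\fm$ gives $2gy_i^l\partial_i\in J$. Since $\eta(y_i)\in\fm$ for every $\eta\in\fp$, the last term of \eqref{Bracket} always lies in $J$. So $y_i^l\fp\subseteq J$ for all $i$, and therefore $\fm^{nl}\fp\subseteq J$.

As $\ev(\varepsilon)$ is the identity matrix, $[\varepsilon,\fp]\subseteq\fm\fp$. Moreover $\varepsilon$ acts on $\fm^j/\fm^{j+1}$ by the scalar $j$. So $\ad\varepsilon$ acts on $\fm^j\fp/\fm^{j+1}\fp$ by $j$, and its eigenvalues on the image of $\fm\fp$ in $\End F$ are positive integers. Thus $\fm\fp$ sends each generalized eigenspace of $\varepsilon$ in $F$ into the sum of those whose eigenvalues have larger real part. Hence the graded submodule $(\fm\fp)F$ is proper, and so it is zero.
\end{proof}

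\begin{thm}\label{Exhaust}
Every $V\in\cI$ is isomorphic to some $\cT(X,W)$.
\end{thm}

\begin{proof}
Take $\theta$ as in Proposition \ref{Extend}, and put $F=V/\theta(\fm)V$. Each $\theta(t^r)$ maps $V_s$ bijectively onto $V_{s+r}$. Hence $F$ is graded by $\CC^n/\Gamma$, and the projection $V_s\to F_{\bar s}$ is bijective for every $s$. In particular, $F$ is finite-dimensional by Lemma \ref{Finite}. The subspace $\theta(\fm)V$ is stable under $\fp$, so $F$ is a graded $\fp$-module.

Use these projections to identify $V$ with $\bigoplus_sF_{\bar s}\otimes t^s$. Since $t^rd_i=d_i+(t^r-1)d_i$ in $\cD$, the action becomes
\begin{equation}\label{Fibre}
\begin{aligned}
(xt^k)(v\otimes t^s)&=(xt^k)v\otimes t^{s+k},\\
(t^rd_i)(v\otimes t^s)&=\big(s_iv+((t^r-1)d_i)v\big)\otimes t^{s+r}.
\end{aligned}
\end{equation}
A graded $\fp$-submodule $F'$ of $F$ thus gives a submodule $\bigoplus_sF'_{\bar s}\otimes t^s$ of $V$. So $F$ is graded-irreducible. By Lemma \ref{Jet}, $\fp$ acts on it through $\ev$.

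Choose an irreducible $\gl_n$-submodule $X$ of a homogeneous component of $F$, and let $W=\Hom_{\gl_n}(X,F)$. This is a graded $\g$-module. The natural map $X\otimes W\to F$ is injective by Schur's lemma, and its image is a non-zero graded submodule. So $F\cong X\otimes W$, and $W$ is graded-irreducible. It is non-trivial because $LT$ acts non-trivially on $V$. Now \eqref{Fibre} is exactly \eqref{Tensor}.
\end{proof}

\section{Isomorphism Classes}\label{S9}

\begin{ppsn}\label{Iso}
We have $\cT(X,W)\cong\cT(X',W')$ if and only if $X\cong X'$ as $\gl_n$-modules and $W\cong W'$ as graded $\g$-modules.
\end{ppsn}

\begin{proof}
Sufficiency is clear. Conversely, an isomorphism preserves degrees and commutes with all the $\Omega_r$. Taking $r=0$ in \eqref{Casimir} gives $c_W=c_{W'}$, so the isomorphism commutes with the maps $t^s\mapsto t^{s+r}$ for $r\in\Gamma$. It is therefore induced by a graded linear bijection $X\otimes W\to X'\otimes W'$. By \eqref{Tensor}, this bijection is a map of $(\gl_n\oplus\g)$-modules. Restricting to $\gl_n$ gives $X\cong X'$, and applying $\Hom_{\gl_n}(X,\,\cdot\,)$ gives $W\cong W'$.
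\end{proof}

\section{The Main Theorem}\label{S10}

For $\psi\in P^+_{\fsl_n}$ and $c\in\CC$, let $X(\psi,c)$ be the irreducible $\gl_n$-module with $\fsl_n$-highest weight $\psi$ on which the identity matrix acts by $c$. For $\lambda\in(P_\g^+)^\times=P^+_\g\setminus\{0\}$ and $\beta\in\CC^n$, put
\[
V(\psi,c,\lambda,\beta)=\cT\big(X(\psi,c),W_\lambda[\beta]\big).
\]
Let $\cI^0_{\mathrm{fin}}$ be the set of isomorphism classes in $\cI$. By Theorem \ref{Exhaust} and Proposition \ref{Iso}, the \emph{shifts of grading} $\cT(X,W)\mapsto\cT(X,W[k])$, $k\in\ZZ^n$, define an action of $G$ on $\cI^0_{\mathrm{fin}}$.

\begin{thm}\label{Main}
\leavevmode
\begin{enumerate}
\item Up to isomorphism, the level zero irreducible integrable $\tor$-modules with finite-dimensional weight spaces and non-trivial $LT$-action are exactly the modules $V(\psi,c,\lambda,\beta)$.
\item We have $V(\psi,c,\lambda,\beta)\cong V(\psi',c',\lambda',\beta')$ if and only if
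\[
\psi=\psi',\qquad c=c',\qquad[\lambda]=[\lambda'],\qquad\beta-\beta'\in\Gamma_\lambda .
\]
\item The assignment $(\psi,c,\lambda,\beta)\mapsto V(\psi,c,\lambda,\beta)$ induces a bijection
\[
\kappa:\ P^+_{\fsl_n}\times\CC\times\big((P_\g^+)^\times/\widehat G\big)\times\big(\CC^n/\ZZ^n\big)\ \longrightarrow\ \cI^0_{\mathrm{fin}}/G
\]
onto the set of isomorphism classes taken up to shift of grading.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Proposition \ref{Irreducible}, Theorem \ref{Exhaust} and Corollary \ref{List}. Part (2) follows from Proposition \ref{Iso} and Corollary \ref{List}. The shift by $k\in\ZZ^n$ replaces $\beta$ by $\beta+k$, and $\Gamma_\lambda\subseteq\ZZ^n$, so (3) follows from (1) and (2).
\end{proof}

\begin{rmk}\label{Shift}
Part (3) is \cite[Theorem 9.1]{PE}, with the shift of grading made explicit. There the target of $\kappa$ is written as $\cI^0_{\mathrm{fin}}$, but the $G$-grading on the $\g$-module used in the construction is specified only up to shift. By (2), each value of $\kappa$ consists of exactly $[\ZZ^n:\Gamma_\lambda]$ isomorphism classes.

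This number can exceed one. Take $n=1$ and $\g=\fsl_4$ with its diagram involution, so that $\dim\g_{\bar0}=10$ and $\dim\g_{\bar1}=5$. With $\CC$ the trivial $\gl_1$-module, $\cT(\CC,\g)$ and $\cT(\CC,\g[1])$ have the same parameters in (3). Their subspaces of degree $0$ have dimensions $10$ and $5$, so they are not isomorphic.

In the untwisted case $G$ is trivial, and $\kappa$ is a bijection onto $\cI^0_{\mathrm{fin}}$ itself.
\end{rmk}

\end{document}
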